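# Optimal ADMM parameters for quadratic programs with arbitrary inequality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadimi, Teixeira, Shames and Johansson found the optimal ADMM parameters for strictly convex quadratic programs whose constraint matrix has full row rank, and proposed a heuristic for the general case. We remove the rank assumption. In terms of a Hoffman-type condition number $\kappa\ge2$, the best worst-case asymptotic convergence factor is exactly $\sqrt{\kappa-1}/(\sqrt{\kappa-1}+\sqrt2)$. It is attained by a unique pair of parameters, which we give in closed form. We assume neither a constraint qualification, nor strict complementarity, nor uniqueness of multipliers. We also prove a global, dimension-free bound valid at every iteration. For each fixed pair of problem matrices our tuning is optimal up to a factor $2\sqrt2$, whereas the heuristic can be quadratically slower.

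## 1. Problem, previous work and results

Let $Q\succ0$ and $0\ne A\in\mathbb R^{m\times n}$. We consider a feasible quadratic program
$$
\min\ \tfrac12x^\top Qx+q^\top x\quad\text{subject to}\quad Ax\le c. \tag{QP}
$$
ADMM with penalty $\rho>0$ and relaxation $\alpha\in(0,2]$, as studied in [1], is
$$
\begin{aligned}
x^{k+1}&=-(Q+\rho A^\top A)^{-1}\big[q+\rho A^\top(z^k+u^k-c)\big],\\
w^{k+1}&=\alpha(Ax^{k+1}-c)-(1-\alpha)z^k+u^k,\\
u^{k+1}&=\max(w^{k+1},0),\qquad z^{k+1}=\max(-w^{k+1},0).
\end{aligned}\tag{1}
$$
After one step, $u$ and $z$ are the positive and negative parts of $w$, so we assume this from $k=0$. The *asymptotic factor* of a trajectory is $\limsup_k\|w^k-w^*\|^{1/k}$ if $w^k$ has a limit $w^*$, and $1$ otherwise.

Put $H=AQ^{-1}A^\top$ and $L=\lambda_{\max}(H)$. For $J\subseteq\{1,\dots,m\}$ define
$$
\sigma_J=\min\{\lambda_{\min}(H_{SS}):\ \emptyset\ne S\subseteq J,\ \text{the rows of $A$ indexed by $S$ are linearly independent}\},
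$$
with $\min\emptyset=\infty$. Set
$$
\sigma=\sigma_{\{1,\dots,m\}},\qquad \kappa=L/\sigma .
$$
The quantity $\sigma^{-1/2}$ is a Hoffman-type constant (compare [13]). If $A$ has full row rank, then $\sigma=\lambda_{\min}(H)$ and $\kappa$ is the usual condition number of $H$.

### Previous results

**Full row rank.** The main result of [1] (Theorems 4 and 7) gives
$$
\rho=\frac1{\sqrt{\sigma L}},\qquad\alpha=2,\qquad\text{factor }\ \frac{\sqrt\kappa-1}{\sqrt\kappa+1}. \tag{2}
$$
Giselsson and Boyd [2] extended this to smooth strongly convex objectives and proved tightness. See [3] for a recent refinement. These results need a strongly convex term in the dual splitting, and there is none when the rows of $A$ are dependent. This is the case whenever $m>n$, as is typical in model predictive control. For such problems [1] proposes, as a heuristic, to use (2) with the smallest nonzero eigenvalue of $H$ in place of $\sigma$.

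**Dependent rows.** Linear convergence is known [4], and there are two kinds of quantitative result.

- Under nondegeneracy assumptions, the local rate is given by the spectrum of a matrix that depends on the solution (Boley [5]; Liang, Fadili and Peyré [6]).
- One-step contraction estimates were proved by Raghunathan and Di Cairano [7] for a related splitting, assuming independent active constraints. Without that assumption, they were proved in terms of error-bound constants by Peña, Vera and Zuluaga [8] and by Abbaszadehpeivasti and Zamani [9].

Example 1 below shows that, for every choice of parameters, a one-step Euclidean contraction estimate for (1) cannot guarantee better than $\sqrt{1-1/\kappa}$.

Square-root dependence on a condition number is known for the linear ADMM iterations of consensus problems [10], and for restarted accelerated gradient methods under quadratic growth [11]. To my knowledge, neither the optimal parameters nor a $1-\Theta(\kappa^{-1/2})$ guarantee was known for (1) with general $A$.

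### New results

**Theorem 1 (optimal parameters).** *Fix $L\ge2\sigma>0$. For $\rho>0$ and $\alpha\in(0,2]$, let $R(\rho,\alpha)$ be the supremum of the asymptotic factor over all feasible problems* (QP) *with constants $\sigma,L$ and all starting points. Then*
$$
\min_{\rho,\alpha}R(\rho,\alpha)=\zeta^\star:=\frac{\sqrt{\kappa-1}}{\sqrt{\kappa-1}+\sqrt2},
$$
*and the unique minimizer is*
$$
\rho^\star=\frac1{\sqrt{2\sigma(L-\sigma)}},\qquad \alpha^\star=1+\zeta^\star .
$$

The condition $\kappa\ge2$ is automatic when the nonzero rows of $A$ are dependent (Lemma 5). Since $\zeta^\star=1-\sqrt{2/\kappa}+O(1/\kappa)$, dropping the rank assumption multiplies the asymptotic number of iterations per digit by only about $\sqrt2$, compared with (2).

The upper bound follows from a global estimate. From now on, $J$ is the set of constraints active at the solution $x^*$, and $\gamma$ is the smallest positive entry of $c-Ax^*$ (with $\gamma=\infty$ if there is none). We write $d(w)$ for the distance from $w$ to the fixed points of (1), and $d_0=d(w^0)$.

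**Theorem 2 (global bound).** *Let $\alpha\in[1,2)$, $M_0\ge\sqrt2$ and $\rho L\le M_0/2+1/M_0$. Assume that either*

*(a) $\rho\sigma\ge1/M_0$, or*

*(b) $M_0\ge2$ and $\rho\sigma_J\ge1/M_0+1/M_0^3$.*

*Put*
$$
\zeta=\max\Big\{\alpha-1,\ 1-\frac{\alpha}{1+M_0}\Big\},\qquad N=\Big\lceil\frac{24}{1-\zeta}\ln\frac4{1-\zeta}\Big\rceil .
$$
*Let $k_0=0$ if $d_0\le\gamma$, and $k_0=N\lfloor2d_0/\gamma\rfloor$ otherwise. Then $w^k$ converges to a fixed point $w^*$, and for all $k\ge0$ and all $0<\Delta\le(1-\zeta)/2$,*
$$
\|w^k-w^*\|\le2\,(2/\Delta)^{11}\,(\zeta+\Delta)^{k-k_0}\,d_0 .
$$
*In particular, the asymptotic factor is at most $\zeta$.*

Every $\rho>0$ is covered by a suitable $M_0$. A delay linear in $d_0/\gamma$ is unavoidable (Example 4). The exponent $11$ has not been optimized.

Part (b) involves only the conditioning of the active constraints. Given any $\bar\kappa\ge\max\{2,L/\sigma_J\}$, take $M_0=\sqrt{2\bar\kappa}$, $\rho=(\bar\kappa+1)/(M_0L)$ and $\alpha=2(M_0+1)/(M_0+2)$. This gives the factor $\sqrt{\bar\kappa}/(\sqrt{\bar\kappa}+\sqrt2)$. It improves on (2) even in the full-rank case, whenever $\sqrt{2\bar\kappa}<\sqrt\kappa-1$.

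Finally, $\kappa$ is the right condition number for each individual pair $(Q,A)$.

**Theorem 3 (lower bound for every pair).** *For every $Q\succ0$, $A\ne0$, $\rho>0$ and $\alpha\in(0,2]$, there are $q,c,w^0$, with* (QP) *feasible, for which the asymptotic factor is at least $1-4/(\sqrt\kappa+2)$. If $4\rho^2\sigma L\le1$, they can be chosen so that it is also at least $1-4\rho\sigma$.*

Suppose $Q,A$ are fixed, $\kappa\ge2$, and $q,c$ vary. Since $4/(\sqrt\kappa+2)\le2\sqrt2\,(1-\zeta^\star)$, no choice of $(\rho,\alpha)$ improves the worst-case gap $1-\zeta^\star$ by more than a factor $2\sqrt2$. The constant $\sigma$ can be hard to compute, but Theorem 2 needs only a lower bound on $\sigma$ or $\sigma_J$.

**Method.** At a degenerate solution the iteration need never become linear, so eigenvalues do not suffice for the upper bound. We use instead the inequalities $\langle u^k,z^j\rangle\ge0$ between different iterations. We combine them with a growth inequality by means of a dynamic multiplier in an exponentially weighted sequence space. Dynamic multipliers go back to Zames and Falb [14], and exponential weighting is used for rate analysis in [15].

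## 2. Preliminaries

Put $G=\rho H$ and $h=c+AQ^{-1}q$. The first line of (1) shows that $y=Ax^{k+1}+z^k+u^k-c$ satisfies $(I+G)y=z^k+u^k-h$. The second line reads $w^{k+1}=w^k+\alpha(y-u^k)$. Hence $w^{k+1}=Tw^k$, where
$$
\begin{aligned}
Tw&=w+\alpha(I+G)^{-1}(z-Gu-h)\\
&=\big(1-\tfrac\alpha2\big)w+\tfrac\alpha2(I+G)^{-1}\big[(I-G)|w|-2h\big]
\end{aligned}\tag{3}
$$
and $u,z$ are the positive and negative parts of $w$.

The fixed-point equation $z=Gu+h$ is the KKT system of (QP) with multiplier $\rho u$. So fixed points exist. They all have $z^*=c-Ax^*$, and their $u^*$ is supported in $J$. Also, $x^{k+1}-x^*$ is a linear function of $|w^k|-|w^*|$, so all our upper bounds transfer to $x^k$.

The next lemma is standard.

**Lemma 4.** *$T$ is nonexpansive. If $\alpha<2$, every trajectory converges to a fixed point $w^*$, has asymptotic factor less than $1$, and satisfies $\|w^k-w^*\|\le2d(w^k)$.*

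*Proof.* The maps $w\mapsto|w|$ and $(I+G)^{-1}(I-G)$ are nonexpansive. By (3), $T$ is nonexpansive, and for every fixed point $\bar w$,
$$
\|Tw-\bar w\|^2\le\|w-\bar w\|^2-\tfrac{2-\alpha}{\alpha}\|w-Tw\|^2 .
$$
Let $\alpha<2$. Then $w^k-Tw^k\to0$. As $I-T$ is piecewise affine, Robinson's theorem on polyhedral multifunctions [12] gives $C,\varepsilon>0$ such that $d(w)\le C\|w-Tw\|$ whenever $\|w-Tw\|\le\varepsilon$. Together with the displayed inequality, this shows that $d(w^k)\to0$ geometrically.

For $j\ge k$, both $w^j$ and $w^k$ lie within $d(w^k)$ of the fixed point nearest to $w^k$. Thus $\|w^j-w^k\|\le2d(w^k)$, and the claims follow. ∎

**Lemma 5.**

1. *Every nonzero eigenvalue of $H$ is at least $\sigma$.*
2. *Every $v$ supported in $J$ can be written as $v=y+y^\circ$, where $Hy^\circ=0$, each $y_i^\circ$ lies between $0$ and $v_i$, and $\|y\|^2\le v^\top Hv/\sigma_J$.*
3. *If the nonzero rows of $A$ are dependent, then $\kappa\ge2$.*

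*Proof.* Write $H=BB^\top$ with $B=AQ^{-1/2}$.

(1) Let $S$ be a maximal independent set of rows. Then $B^\top B\succeq B_S^\top B_S$, and the two matrices have the same kernel. The nonzero eigenvalues of the latter are the eigenvalues of $H_{SS}$.

(2) Consider the polyhedron of vectors $y$ such that $B^\top y=B^\top v$, $y_iv_i\ge0$ for all $i$, and $y_i=0$ whenever $v_i=0$. It contains $v$ and contains no line. So $v=y+y^\circ$, with $y$ a convex combination of vertices and $y^\circ$ in the recession cone. Then $B^\top y^\circ=0$, and the sign conditions put $y_i^\circ$ between $0$ and $v_i$. The support of a vertex indexes independent rows in $J$, so its squared norm is at most $\|B^\top v\|^2/\sigma_J$. By convexity the same holds for $y$.

(3) Take a minimal dependent set of nonzero rows, and a unit vector $v\in\ker H$ with that support. The set has at least two elements, so $0<v_i^2\le\frac12$ for some $i$. The vector $y=v-v_ie_i$ has independent support, and therefore
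$$
\sigma(1-v_i^2)\le y^\top Hy=v_i^2\,(e_i-v_iv)^\top H(e_i-v_iv)\le v_i^2L(1-v_i^2).\qquad∎
$$

## 3. An inequality on a circle

Let $M>\sqrt2$ and $0<b\le\frac12$. Define
$$
s=\frac1M,\qquad \ell=\frac M2+s,\qquad \mu=\frac{M-b}2,\qquad \nu=\frac{M/2-s}{1+Mb/2},\qquad \Pi(\lambda)=\nu(\lambda-M)-1 .
$$
Let $\Gamma\subset\mathbb C$ be the circle with diameter $[-b,M]$. Its centre is $\mu$. Note that $\nu>0$ and $\ell<M$.

**Lemma 6.** *For all $\lambda\in\Gamma$,*
$$
t+\operatorname{Re}\Big[\Pi(\lambda)\frac{t\lambda-1}{\lambda-t}\Big]\le
\begin{cases}s,& t\in\{0\}\cup[s,\ell],\\ s+s^3,&t\in[0,\ell].\end{cases}
$$

*Proof.* Write the left side as $s-F/|\lambda-t|^2$, so that
$$
F=(s-t)|\lambda-t|^2-\operatorname{Re}\big[\Pi(\lambda)(t\lambda-1)(\bar\lambda-t)\big].
$$
Put $\lambda=M-\delta+i\omega$, where $0\le\delta\le M+b$ and $\omega^2=\delta(M+b-\delta)$. Then
$$
\begin{aligned}
\Pi(\lambda)&=-(1+\nu\delta)+i\nu\omega,\\
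|\lambda-t|^2&=(M-t)^2+2(t-\mu)\delta,\\
(t\lambda-1)(\bar\lambda-t)&=(tM-1)(M-t)+\delta(1+t^2-2\mu t)+i(1-t^2)\omega .
\end{aligned}
$$
Substituting, and using $sM=1$, gives
$$
F=(\nu+s)b\delta+tE(t), \tag{4}
$$
where
$$
\begin{aligned}
E(t)&=(t-s)(M-t)+\delta(2s-t)+\nu\delta\,V(t),\\
V(t)&=M^2+1-(2M+b)t+2(t-\mu)\delta .
\end{aligned}
$$
In particular $F\ge0$ at $t=0$.

For $0\le t\le s$ we have $V(t)\ge0$. Indeed, $V(t)$ is affine in $\delta$. At $\delta=0$ it is at least $M^2-1-bs>0$, and at $\delta=M+b$ it equals $1+b^2+bt$.

*The range $s\le t\le\ell$.* By (4), $F/t\ge E(t)+\nu b\delta/\ell$. The right side is concave in $t$, so it suffices to check the endpoints. At $t=s$ it is nonnegative, because $V(s)\ge0$.

At $t=\ell$, put $p=M-\ell=M/2-s$. We have
$$
V(\ell)=-1-b\ell+(2s+b)\delta,\qquad \nu(2s+b)=2sp,\qquad \ell-1/\ell\le M/2 .
$$
Therefore
$$
\begin{aligned}
E(\ell)+\frac{\nu b\delta}{\ell}
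&=\frac{pM}2-p\delta-\nu\delta\big(1+b(\ell-1/\ell)\big)+2sp\delta^2\\
&\ge\frac{pM}2-2p\delta+2sp\delta^2=2sp\Big(\delta-\frac M2\Big)^2\ge0 .
\end{aligned}
$$

*The range $0<t<s$.* By (4) and $V(t)\ge0$, we have $F\ge-t(s-t)(M-t-\delta)$. Since $2(\mu-t)\le M-t$, we also have $|\lambda-t|^2\ge(M-t)(M-t-\delta)$. Hence
$$
-\frac{F}{|\lambda-t|^2}\le\frac{t(s-t)}{M-t}\le\frac{s^2/4}{M/2}\le s^3 .\qquad∎
$$

## 4. Proof of Theorem 2

Call a trajectory *settled* if $u_i^k=0$ for all $i\notin J$ and all $k\ge0$. The coordinates in $J$ may still change sign infinitely often.

**Proposition 7.** *Under the hypotheses of Theorem 2, let $\zeta<r<1$ and $K=2/\min\{r-\zeta,1-r\}$. Every settled trajectory, with limit $w^*$, satisfies*
$$
\sum_{k\ge0}r^{-2k}\|w^k-w^*\|^2\le K^{22}\|w^0-w^*\|^2. \tag{5}
$$

*Proof.* Let $r_0<1$ be the asymptotic factor of the trajectory. In Steps 1–5 we assume $r>r_0$. Step 6 shows that this is automatic.

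**Step 1: constants.** Put $\beta=\alpha-1\ge0$, and use the notation of Section 3 with
$$
M=\frac{r+\beta}{1-r},\qquad b=\frac{r-\beta}{1+r}.
$$
Then
$$
\mu=\beta+\frac{\alpha r^2}{1-r^2}.
$$
As a function of $r$, $M$ equals $M_0$ at the point $1-\alpha/(1+M_0)\in(0,\zeta]$. Moreover $dM/dr\ge1$ and $d(1/M)/dr\le-\frac12$. Consequently
$$
K\ge4,\qquad 1+M\le K,\qquad \frac1K\le b\le\frac12,\qquad M-M_0\ge\frac1K,\qquad s+\frac1K\le\frac1{M_0}. \tag{6}
$$
Every eigenvalue $t$ of $G$ satisfies $0\le t\le M_0/2+1/M_0\le\min\{M_0,\ell\}$. So for $\lambda\in\Gamma$,
$$
|\lambda-t|\ge\frac1K,\qquad|\Pi(\lambda)|\le K^2,\qquad\Big|\frac{t\lambda-1}{\lambda-t}\Big|\le K^3. \tag{7}
$$

Let $\theta=s$ in case (a), and $\theta=s+s^3$ in case (b). Put $g=\theta+s^2/K$. We claim that
$$
g\le\rho\sigma_J,\qquad 2\mu g\le1+\nu(M-\mu). \tag{8}
$$
The first inequality follows from (6), the hypotheses, and $\sigma\le\sigma_J$. For the second, note that
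$$
2\mu(s+s^2/K)\le1-bs+s/K\le1 .
$$
This settles case (a). In case (b), $M\ge2$ gives $\nu\ge(M/4)/(3M/4)=\frac13$. Hence the extra term satisfies $2\mu s^3\le M/8\le\nu(M-\mu)$.

**Step 2: summing the recursion.** Let $\mathcal H$ be the Hilbert space of two-sided sequences in $\mathbb R^m$ with inner product
$$
\langle X,Y\rangle_r=\sum_{k\in\mathbb Z}r^{-2k}\langle X_k,Y_k\rangle .
$$
Define $U_k=u^k-u^*$ and $Z_k=z^k-z^*$ for $k\ge0$, and $U_k=Z_k=0$ for $k<0$. Put $W=U-Z$. These sequences lie in $\mathcal H$ because $r>r_0$. Define
$$
(\Lambda X)_k=\beta X_k+\alpha\sum_{j>k}X_j .
$$
Under the Fourier isometry $X\mapsto\sum_kX_k\eta^{-k}$, $|\eta|=r$, the operator $\Lambda$ is multiplication by $(\eta+\beta)/(1-\eta)$. This Möbius map sends the circle $|\eta|=r$ onto $\Gamma$. We let $G$ act termwise, so it commutes with $\Lambda$.

By (3), $(I+G)(W_{j+1}-W_j)=\alpha(Z_j-GU_j)$ for $j\ge0$. Summing over $j\ge k\ge0$ gives
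$$
-(I+G)W_k=\alpha\sum_{j\ge k}(Z_j-GU_j). \tag{9}
$$
Since $\alpha\sum_{j\ge k}X_j=(\Lambda X)_k+X_k$, this is equivalent to
$$
U_k+(\Lambda Z)_k=G\big((\Lambda U)_k+Z_k\big)\qquad(k\ge0). \tag{10}
$$
For negative indices we use (9) at $k=0$. Together, these give the following identity in $\mathcal H$:
$$
(\Lambda-G)Z=(G\Lambda-I)U+e,\qquad e_k=\begin{cases}-(I+G)W_0,&k<0,\\0,&k\ge0.\end{cases}
$$
By (6), $\|e\|_r^2\le K^2\frac{r^2}{1-r^2}\|W_0\|^2\le K^3\|W_0\|^2$. By (7), $\Lambda-G$ is invertible. Setting $\Phi=(\Lambda-G)^{-1}(G\Lambda-I)$ and $f=(\Lambda-G)^{-1}e$, we obtain
$$
Z=\Phi U+f,\qquad\|\Phi\|\le K^3,\qquad\|f\|_r\le K^{5/2}\|W_0\|. \tag{11}
$$

**Step 3: complementarity.** Put $a_j=\langle Z_j,u^*\rangle$ and $\mathcal A=\sum_{j\ge0}r^{-2j}a_j$. For $j\ge0$ we have $a_j=\langle z^j,u^*\rangle\ge0$. Only finitely many $a_j$ are nonzero, because $u_i^*>0$ forces $z_i^j=0$ for large $j$. Exchanging the order of summation gives
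$$
\sum_{k\ge0}r^{-2k}(\Lambda a)_k\le\Big(\beta+\frac{\alpha r^2}{1-r^2}\Big)\mathcal A=\mu\mathcal A. \tag{12}
$$
Each $U_k$ is supported in $J$, where $z^*$ vanishes. Therefore, for $j,k\ge0$,
$$
\langle U_k,Z_j\rangle=\langle u^k,z^j\rangle-a_j\ge-a_j,
$$
with equality when $j=k$. The coefficients of $\Lambda$ are nonnegative. Hence $\langle U,Z\rangle_r=-\mathcal A$ and $\langle U,\Lambda Z\rangle_r\ge-\mu\mathcal A$. It follows that
$$
\langle U,\Pi(\Lambda)Z\rangle_r\ge\big(1+\nu(M-\mu)\big)\mathcal A. \tag{13}
$$

**Step 4: growth.** Fix $k\ge0$ and write $U_k=y+y^\circ$ as in Lemma 5(2). The vector $u^*+y^\circ$ lies coordinatewise between $u^*$ and $u^k$. It is therefore nonnegative and supported in $J$. Also, $(\Lambda Z)_k$ is nonnegative on $J$. Using (10) and $Gy^\circ=0$, we get
$$
\langle U_k,y^\circ\rangle=-\langle(\Lambda Z)_k,y^\circ\rangle\le\langle(\Lambda Z)_k,u^*\rangle=(\Lambda a)_k .
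$$
Since $g\le\rho\sigma_J$,
$$
\langle U_k,GU_k\rangle\ge g\|U_k-y^\circ\|^2\ge g\|U_k\|^2-2g(\Lambda a)_k .
$$
Summing with (12) gives $\langle U,GU\rangle_r\ge g\|U\|_r^2-2\mu g\mathcal A$. Now add (13). By (8), the total coefficient of $\mathcal A$ is nonnegative, so
$$
\langle U,\ GU+\Pi(\Lambda)Z\rangle_r\ge g\|U\|_r^2. \tag{14}
$$

**Step 5: the estimate.** Diagonalize $G$ and apply Parseval's identity and Lemma 6. In case (a), Lemma 5(1) shows that $G$ has no eigenvalue in $(0,s)$. So in both cases
$$
\langle U,\ GU+\Pi(\Lambda)\Phi U\rangle_r\le\theta\|U\|_r^2 .
$$
Subtract this from (14), and use (7), (11) and $g-\theta\ge K^{-3}$:
$$
K^{-3}\|U\|_r^2\le\langle U,\Pi(\Lambda)f\rangle_r\le K^2\|U\|_r\|f\|_r .
$$
Thus $\|U\|_r\le K^5\|f\|_r$. Since $K\ge4$,
$$
\|W\|_r\le(1+K^3)\|U\|_r+\|f\|_r\le2K^8\|f\|_r\le K^{11}\|W_0\| .
$$
This is (5).

**Step 6: $r_0\le\zeta$.** We use a Datko-type argument [16]. Suppose $r_0>\zeta$. Every tail of the trajectory is settled and has the same limit and asymptotic factor. Apply (5) to each tail and let $r\downarrow r_0$. The constant $K$ stays bounded, because $\zeta<r_0<1$.

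By monotone convergence, the sums $E_j=\sum_{k\ge j}r_0^{-2k}\|W_k\|^2$ are finite and satisfy
$$
E_j\le Cr_0^{-2j}\|W_j\|^2=C(E_j-E_{j+1}),
$$
with $C>1$ independent of $j$. Hence $r_0^{-2j}\|W_j\|^2\le E_j\le(1-1/C)^jE_0$. This gives $r_0\le r_0\sqrt{1-1/C}$, a contradiction. ∎

**Completion of the proof of Theorem 2.** Suppose first that $d_0\le\gamma$. Every fixed point has $i$-th coordinate at most $-\gamma$ for $i\notin J$, and $d(w^k)$ is nonincreasing. So the trajectory is settled. Proposition 7 with $r=\zeta+\Delta$, together with Lemma 4, gives
$$
\|w^k-w^*\|\le2(2/\Delta)^{11}(\zeta+\Delta)^kd_0. \tag{15}
$$
Take $\Delta=(1-\zeta)/2$ and $K=2/\Delta$. Then $(\zeta+\Delta)^N\le e^{-\Delta N}\le K^{-12}$. Hence $d(T^Nw)\le d(w)/2$ whenever $d(w)\le\gamma$.

Now let $d(w)>\gamma$, and let $\bar w$ be the fixed point nearest to $w$. Choose $w'$ on the segment $[\bar w,w]$ with $\|w'-\bar w\|=\gamma$. By nonexpansiveness,
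$$
d(T^Nw)\le\|w-w'\|+d(T^Nw')\le d(w)-\gamma/2 .
$$
It follows that $d(w^{k_0})\le\gamma$. For $k\ge k_0$, apply (15) starting from $w^{k_0}$. For $k<k_0$, the claim follows from $\|w^k-w^*\|\le2d_0$. ∎

## 5. Proofs of Theorems 1 and 3

In this section we write $s=\rho\sigma$, $\ell=\rho L$ and $\beta=\alpha-1\in(-1,1]$. For $S\subseteq\{1,\dots,m\}$, let $P$ be the coordinate projection onto $S$, let $P^\perp=I-P$, and put
$$
T_S=I-\alpha(I+G)^{-1}(GP+P^\perp).
$$

**Lemma 8.** *If $\eta\ne1$ is an eigenvalue of $T_S$, then some feasible problem with matrices $Q,A$ has a trajectory with asymptotic factor $|\eta|$.*

*Proof.* Take $q=-A^\top\mathbf 1_S$ and $c=\mathbf 1_{S^c}$. Then $x=0$ is feasible, and $w^*=\mathbf 1_S/\rho-\mathbf 1_{S^c}$ is a fixed point with no zero coordinate. A small ball around $w^*$ is invariant under $T$, and on it $Tw=w^*+T_S(w-w^*)$. In particular $|\eta|\le1$.

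Let $v$ be an eigenvector, and start from $w^*+\varepsilon\operatorname{Re}v$ or from $w^*+\varepsilon\operatorname{Im}v$. If $|\eta|<1$, both trajectories converge to $w^*$, and at least one has factor $|\eta|$. If $|\eta|=1$, at least one fails to converge. ∎

### Proof of Theorem 1

*Upper bound.* Let $M_0=\sqrt{2(\kappa-1)}\ge\sqrt2$. Then
$$
\rho^\star\sigma=\frac1{M_0},\qquad\rho^\star L=\frac{M_0}2+\frac1{M_0},\qquad\alpha^\star-1=1-\frac{\alpha^\star}{1+M_0}=\frac{M_0}{M_0+2}=\zeta^\star .
$$
Theorem 2(a) gives $R(\rho^\star,\alpha^\star)\le\zeta^\star$.

*Lower bound and uniqueness.* Take
$$
Q=I_2,\qquad A=\begin{pmatrix}\sqrt\sigma&0\\0&\sqrt\sigma\\0&\sqrt{L-\sigma}\end{pmatrix}. \tag{16}
$$
Since $L\ge2\sigma$, this pair has exactly the constants $\sigma,L$. Suppose $r=R(\rho,\alpha)<1$. We apply Lemma 8 three times.

First, $T_\emptyset$ has the eigenvalue $-\beta$ on $\ker G$. So $|\beta|\le r$.

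Second, $T_{\{1,2\}}$ has the eigenvalue $(1-\beta s)/(1+s)$ on the first coordinate. So
$$
s(r+\beta)\ge1-r. \tag{17}
$$
In particular $r+\beta>0$, and hence $r>0$.

Third, consider the block of $T_{\{1,2\}}$ on coordinates $2,3$. It does not have the eigenvalue $1$, because the corresponding block of $GP+P^\perp$ has determinant $s$. With $\chi=\sqrt{s(\ell-s)}$, the determinant of this block of $T_{\{1,2\}}$ is
$$
\frac1{1+\ell}\det\begin{pmatrix}1-\beta s&\chi\\-\beta\chi&\ell-s-\beta\end{pmatrix}=\frac{\ell-\beta-(1-\beta^2)s}{1+\ell}.
$$
This is at most $r^2$. Since $\ell=\kappa s$, we obtain
$$
\kappa(1-r^2)\le\frac{r^2+\beta}{s}+1-\beta^2 .
$$
If $r^2+\beta\le0$, the right side is at most $1-r^4$, which contradicts $\kappa\ge2$. So $r^2+\beta>0$, and (17) gives
$$
\kappa(1-r^2)\le\psi(\beta):=\frac{(r^2+\beta)(r+\beta)}{1-r}+1-\beta^2. \tag{18}
$$
On $[-r,r]$ we have $\psi'(\beta)=r(1+r+2\beta)/(1-r)>0$. Therefore
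$$
\kappa\le\frac{\psi(r)}{1-r^2}=1+\frac{2r^2}{(1-r)^2},
$$
which is equivalent to $r\ge\zeta^\star$. Equality forces $\beta=r$ and equality in (17). These two conditions say that $\alpha=\alpha^\star$ and $\rho=\rho^\star$. ∎

**Remark (standard ADMM).** For $\alpha=1$ and $\rho=\rho^\star$, Theorem 2 gives the factor $1-1/(1+\sqrt{2(\kappa-1)})$. Conversely, (18) with $\beta=0$ gives $\kappa(1+r)(1-r)^2\le1$. So the optimal factor without relaxation is $1-(1+o(1))/\sqrt{2\kappa}$ as $\kappa\to\infty$.

### Proof of Theorem 3

Suppose $4s\ell>1$. Then $\ell>\sqrt\kappa/2$, and $T_\emptyset$ has the eigenvalue $1-\alpha/(1+\ell)\ge1-4/(\sqrt\kappa+2)$. Lemma 8 applies.

Now suppose $4s\ell\le1$. Choose an independent set $S$ and a unit vector $v$ supported in $S$ with $v^\top Gv=s$. For $0<\xi\le2s$, consider the symmetric matrix
$$
C(\xi)=G-\xi P-\xi^{-1}P^\perp .
$$
Since $\xi^{-1}\ge2\ell$, its $S^c$ block is at most $-\ell I$. The Schur complement of that block is
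$$
\Sigma(\xi)=G_{SS}-\xi I+G_{SS^c}(\xi^{-1}I-G_{S^cS^c})^{-1}G_{S^cS}.
$$
As $\xi\downarrow0$, it tends to $G_{SS}\succ0$. On the other hand, $\|Gv\|^2\le\ell s$ gives
$$
v_S^\top\Sigma(2s)v_S\le s-2s+\|Gv\|^2/\ell\le0 .
$$
So $C(\xi)$ is singular for some $\xi\in(0,2s]$. For $\eta=1-\alpha\xi/(1+\xi)$, direct multiplication shows that
$$
\eta I-T_S=\frac{\alpha}{1+\xi}(I+G)^{-1}C(\xi)(P-\xi P^\perp).
$$
Thus $\eta\ne1$ is an eigenvalue of $T_S$. Since $\xi\le2s\le1/\sqrt\kappa$, we have both $\eta\ge1-4s$ and
$$
\eta\ge1-\frac2{\sqrt\kappa+1}\ge1-\frac4{\sqrt\kappa+2}.
$$
Lemma 8 completes the proof. ∎

## 6. Examples

**Example 1: one-step estimates lose a square root.** Use (16) with the data of Lemma 8 for $S=\{1,2\}$. The active rows are independent, so the fixed point $w^*$ is unique. Start from $w^*+\varepsilon e_2$. The vector $T_Se_2=e_2-\alpha(I+G)^{-1}Ge_2$ has the same component in $\ker G$ as $e_2$, and this component has norm $\sqrt{1-1/\kappa}$. Hence $d(w^1)\ge\sqrt{1-1/\kappa}\,d(w^0)$ for all $\rho$ and $\alpha$.

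**Example 2: the heuristic can be quadratically slower.** Let $Q=I_2$, and let $A$ have the unit rows $(1,0)$, $(0,1)$ and $(\cos\varepsilon,\sin\varepsilon)$, with $\varepsilon>0$ small. The nonzero eigenvalues of $H$ are $1$ and $2$, while $\sigma=1-\cos\varepsilon$. The heuristic of [1] selects $\rho=1/\sqrt2$. By Theorem 3, its worst-case factor is at least $1-4\sqrt2/\kappa$ for every $\alpha$. It therefore needs $\Omega(\kappa)$ iterations per digit, whereas $(\rho^\star,\alpha^\star)$ asymptotically needs $O(\sqrt\kappa)$.

**Example 3: $\alpha=2$ fails.** Whenever the rows of $A$ are dependent, $T_\emptyset$ has the eigenvalue $-1$ at $\alpha=2$, so some trajectories oscillate forever. The endpoint $\alpha=2$ must therefore be excluded from [1, Theorem 6] for such $A$.

**Example 4: the delay is necessary.** Take $Q=1$, $A=(1,1)^\top$, $c=(0,\gamma)^\top$ and $q=-\rho-\gamma/2$. Then $\kappa=2$, and the unique fixed point is $(1+\gamma/(2\rho),-\gamma)$. Starting from $w^0=(0,1)$, formula (3) gives
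$$
w^k=\big(k\alpha\gamma/2,\ 1-k\alpha\gamma/2\big)\qquad\text{for }k\le2/(\alpha\gamma).
$$
As $\gamma\to0$ we have $d_0\to\sqrt2$, while $d(w^k)\ge\frac12$ for all $k\le1/(\alpha\gamma)$. So a delay of order $d_0/\gamma$ cannot be avoided in Theorem 2.

These steps also have constant length. Hence the strict one-step decrease of $\|w^{k+1}-w^k\|$ asserted in [1, Theorem 3] can fail for dependent rows. This is why Theorem 1 is stated for the asymptotic factor.

## References

1. E. Ghadimi, A. Teixeira, I. Shames, M. Johansson. Optimal parameter selection for the alternating direction method of multipliers (ADMM): quadratic problems. arXiv:1306.2454.
2. P. Giselsson, S. Boyd. Linear convergence and metric selection for Douglas–Rachford splitting and ADMM. arXiv:1410.8479.
3. Optimal leveraging of smoothness and strong convexity for Peaceman–Rachford splitting. arXiv:2601.12190.
4. D. Han, D. Sun, L. Zhang. Linear rate convergence of the alternating direction method of multipliers for convex composite quadratic and semi-definite programming. arXiv:1508.02134.
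5. D. Boley. Local linear convergence of the alternating direction method of multipliers on quadratic or linear programs. *SIAM J. Optim.* 23 (2013).
6. J. Liang, J. Fadili, G. Peyré. Local convergence properties of Douglas–Rachford and ADMM. arXiv:1606.02116.
7. A. U. Raghunathan, S. Di Cairano. ADMM for convex quadratic programs: Q-linear convergence and infeasibility detection. arXiv:1411.7288.
8. J. Peña, J. C. Vera, L. F. Zuluaga. Linear convergence of the Douglas–Rachford algorithm via a generic error bound condition. arXiv:2111.06071.
9. H. Abbaszadehpeivasti, M. Zamani. On the convergence rate of the Douglas–Rachford splitting algorithm. arXiv:2509.06676.
10. G. França, J. Bento. How is distributed ADMM affected by network topology? Preprint, 2017.
11. I. Necoara, Yu. Nesterov, F. Glineur. Linear convergence of first order methods for non-strongly convex optimization. *Math. Program.* 175 (2019).
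12. S. M. Robinson. Some continuity properties of polyhedral multifunctions. *Math. Program. Study* 14 (1981).
13. J. Peña, J. C. Vera, L. F. Zuluaga. New characterizations of Hoffman constants for systems of linear constraints. *Math. Program.* 187 (2021).
14. G. Zames, P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control* 6 (1968).
15. L. Lessard, B. Recht, A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM J. Optim.* 26 (2016).
16. R. Datko. Extending a theorem of A. M. Liapunov to Hilbert space. *J. Math. Anal. Appl.* 32 (1970).
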